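\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,indentfirst,geometry}
\def\pre{\mathrm{pre}}
\def\post{\mathrm{post}}
\def\As{\mathrm{As}}
\def\Lie{\mathrm{Lie}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cM{\mathcal{M}}
\def\tr{\triangleright}
\def\eop{\hfill$\square$\medskip}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}

\begin{document}

\begin{center}
{\Large Poincar\'{e}---Birkhoff---Witt theorem \\ for pre- and postalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\cQ$ be a variety over a field of characteristic zero whose multiplicative envelopes have the PBW property. We prove that $(\pre\cP,\pre\cQ)$ and $(\post\cP,\post\cQ)$ are PBW-pairs if and only if $(\cP,\cQ)$ is one, and that this result can be iterated. The same property of $\cP$ is necessary for every nontrivial PBW-pair of this form. We extend the PBW theorem for postLie algebras to projective modules over any commutative ring. In characteristic $p$, the PBW theorem holds for a pre-Lie algebra exactly when it is restricted.
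\end{abstract}

\section{Introduction}

Pre-Lie algebras go back to the 1963 papers of E.~Vinberg~\cite{Vinberg} and M.~Gerstenhaber~\cite{Gerst}. In 2001, J.-L.~Loday~\cite{Loday} introduced their associative counterpart, preassociative (dendriform) algebras, in which an associative product is split as $a\succ b+a\prec b$. A third summand $a\cdot b$ leads to postassociative algebras (2004, \cite{LR}) and, on the Lie side, to postLie algebras (2007, \cite{Vallette}). The formulas
\begin{equation}\label{commutator}
a\tr b=a\succ b-b\prec a\qquad (\{a,b\}=a\cdot b-b\cdot a)
\end{equation}
turn a preassociative (postassociative) algebra into a pre-Lie (postLie) algebra.

In 2013--2014, the varieties $\pre\cP$ and $\post\cP$ were defined for a general operad~$\cP$ \cite{BBGN,GK13,GK14}. A morphism of operads $\omega\colon\cP\to\cQ$ gives morphisms $\pre\,\omega\colon\pre\cP\to\pre\cQ$ and $\post\,\omega\colon\post\cP\to\post\cQ$, and for $\Lie\to\As$ we get~\eqref{commutator}. V.~Gubarev and P.~Kolesnikov~\cite{GK14} noted that many classical problems make sense for such morphisms, but that it was unclear how to solve them.

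One such problem is the Poincar\'{e}---Birkhoff---Witt (PBW) theorem. Given a $\cP$-algebra $A$, filter its universal enveloping $\cQ$-algebra $U_\omega(A)$ by the length of words. Let $\Ab A$ be the space $A$ with zero operations. There is a canonical surjection
\begin{equation}\label{kappa}
\kappa_A\colon U_\omega(\Ab A)\to \gr U_\omega(A).
\end{equation}
We say that $A$ has the {\it PBW property} if $\kappa_A$ is bijective; then $A$ embeds into $U_\omega(A)$. If all $A$ have this property, then $(\cP,\cQ)$ is a PBW-pair in the sense of A.A.~Mikhalev and I.~Shestakov~\cite{MS}, and we say that $\omega$ is PBW.

In 2018, V.~Dotsenko and P.~Tamaroff~\cite{DT} proved that $(\pre\Lie,\pre\As)$ is a PBW-pair. In 2019, V.~Gubarev~\cite{Gub} proved this for both $(\pre\Lie,\pre\As)$ and $(\post\Lie,\post\As)$, using Gr\"{o}bner---Shirshov bases of Rota---Baxter algebras. V.~Dotsenko~\cite{Dots} then made the second result functorial, and V.~Dotsenko and L.~Foissy~\cite{DF} described the functor appearing in the first one. These theorems are proved in characteristic zero (in~\cite{Gub}, the basic relations involve division by integers), and the proofs depend on the particular identities.

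We consider the following problem.

{\bf Problem 1}.
a) Which PBW-pairs remain PBW-pairs after splitting?

b) What remains of the PBW theorem for pre-Lie and postLie algebras outside characteristic zero?

Our answer to Problem~1a uses a PBW condition~(F) on free products in a variety, see~\S2.2. In characteristic zero, (F) is equivalent to the PBW property of multiplicative envelopes studied by A.~Khoroshkin~\cite{Khor}. It then holds for associative, commutative, Lie and pre-Lie algebras, and fails for Leibniz and Poisson algebras.

The main result (Theorem~4) states that in characteristic zero, if $\cQ$ satisfies~(F), then the morphisms $\omega$, $\pre\,\omega$, $\post\,\omega$ are either all PBW or all not PBW. Moreover, (F) passes to $\pre\cQ$ and $\post\cQ$. So the PBW theorem of~\cite{Gub} follows from the classical one, and so do its analogues for all iterated splittings, e.g., for L-dendriform algebras and quadri-algebras. Theorem~3 gives a criterion for a single algebra.

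Splitting does not preserve PBW-pairs in general. In characteristic zero, if $\cP$ fails~(F), then $\pre\,\omega$ or $\post\,\omega$ is PBW only when $\omega$ is an isomorphism (Theorem~5).

Problem~1b is solved for all fields. Every postLie algebra has the PBW property, and this remains true over any commutative ring if the underlying module is projective (Theorem~6). In characteristic~$p$, I.~Dokas~\cite{Dokas} showed that~\eqref{commutator} produces only restricted pre-Lie algebras. We prove that this is the only obstruction to the PBW property (Theorem~7).

The proofs use neither Rota---Baxter algebras nor rewriting. A pre- or postalgebra is an ordinary algebra with a bijective 1-cocycle~$d$. For pre-Lie algebras this is classical~\cite{Burde}, and in general it restates the doubling construction of~\cite{GK13,GK14}. After we apply $U_\omega$, the cocycle is no longer surjective, so we adjoin the missing preimages freely, step by step. We show that each step keeps $d$ injective and commutes with~$\gr$.

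The following diagram collects the general results. Here the characteristic is zero, $\omega$ is not an isomorphism, and $\tilde\omega$ is either of $\pre\,\omega$, $\post\,\omega$:
$$
\begin{array}{c}\omega\text{ is PBW and}\\ \cQ\text{ satisfies (F)}\end{array}
\ \Longrightarrow\quad \tilde\omega\text{ is PBW}\quad\Longrightarrow\
\begin{array}{c}\omega\text{ is PBW and}\\ \cP\text{ satisfies (F).}\end{array}
$$
We show in~\S4 that neither arrow can be reversed. We do not have a criterion for the remaining case, where $\cP$ satisfies~(F) and $\cQ$ does not.

\section{Preliminaries}

\subsection{Filtrations and right modules}

Except in~\S5.1, we work over a field $\Bbbk$. All operads satisfy $\cP(0)=0$, $\cP(1)=\Bbbk$, and we identify them with their varieties of nonunital algebras. The free algebra on a space $V$ is $\cP\langle V\rangle$. A variety is {\it nonsymmetric} if it is defined by multilinear identities whose monomials all have the variables in the same order, as $\As$ is.

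Filtrations are increasing, exhaustive and indexed by nonnegative integers. A filtration is positive if $A_{\le0}=0$. We will often use the following fact, proved by induction on the degree: if $A$ is positively filtered and $\gr A$ is generated in degree one, then the filtration is the length filtration defined by $A_{\le1}$.

For a symmetric sequence $X$, put $X(V)=\bigoplus_{n\ge0}X(n)\otimes_{S_n}V^{\otimes n}$. Given a right $\cP$-module $\cM$ (see~\cite{Fresse}) and $A\in\cP$, the space $\cM\circ_\cP A$ is the quotient of $\cM(A)$ by the relations $(m\circ_i p)(a_1,\ldots)=m(a_1,\ldots,p(a_i,\ldots),\ldots)$. It is filtered by the number of letters. Let $X$ be the quotient of $\cM$ by all compositions $m\circ_i p$ with $p$ of arity at least two. Then $\cM\circ_\cP\Ab A=X(A)$, and we have a surjection $\kappa\colon X(A)\to\gr(\cM\circ_\cP A)$. For $\cM=\cQ$ this is~\eqref{kappa}. The next lemma is essentially contained in~\cite{DT,Khor}.

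{\bf Lemma 1}.
Let $\ch\Bbbk=0$. If $\kappa$ is bijective for all free algebras $A$, then $\cM\cong X\circ\cP$ is a free module. If $\cM$ is free, then $\kappa$ is bijective for all $A$ and lifts to an isomorphism $X(A)\cong\cM\circ_\cP A$ natural in $A$.

{\sc Proof}.
Equivariant sections $X(n)\to\cM(n)$ give natural filtered maps $X(A)\to\cM\circ_\cP A$. They lift $\kappa$, so they are bijective whenever $\kappa$ is. For $A=\cP\langle V\rangle$ this map is the value at $V$ of the module morphism $X\circ\cP\to\cM$, which proves the first claim. If $\cM=Y\circ\cP$, then $X=Y$, and $\cM\circ_\cP A$ is $Y(A)$ filtered by degree. \eop

\subsection{Free products}

For $A\in\cQ$ and a space $V$, let $A[V]$ be the free product of $A$ and $\cQ\langle V\rangle$ in~$\cQ$. It is graded by the $V$-degree, and the component of degree zero is $A$. We filter it by the number of letters from~$A$. Counting all letters only shifts this filtration on each component.

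{\bf Definition 1}.
The variety $\cQ$ satisfies {\it condition}~(F) if the canonical surjection
\begin{equation}\label{F}
(\Ab A)[V]\to\gr(A[V])
\end{equation}
is bijective for all $A$ and $V$. We call $\cQ$ {\it admissible} if it satisfies~(F) and either $\ch\Bbbk=0$ or $\cQ$ is nonsymmetric.

The variety $\As$ is admissible over every field, since
\begin{equation}\label{AsFree}
A[V]^{\#}=\bigoplus_{n\ge0}A^{\#}\otimes(V\otimes A^{\#})^{\otimes n},
\end{equation}
where $\#$ means adjoining a unit.

The component $M(A)$ of $A[\Bbbk y]$ of degree one in $y$ is the universal multiplicative envelope of~$A$.

{\bf Lemma 2}.
Let $\ch\Bbbk=0$. Then $\cQ$ satisfies~(F) if and only if $M(\Ab A)\to\gr M(A)$ is bijective for all free algebras $A$.

{\sc Proof}.
Only sufficiency needs a proof. Consider the right $\cQ$-modules $\partial^n\cQ$, where $\partial^n\cQ(r)=\cQ(r+n)$ and $\cQ$ acts on the first $r$ inputs. The component of $A[V]$ of $V$-degree $n$ is $(\partial^n\cQ\circ_\cQ A)\otimes_{S_n}V^{\otimes n}$. By Lemma~1, $\partial\cQ\cong X\circ\cQ$ for some~$X$. If $\partial^n\cQ\cong Y\circ\cQ$, then the chain rule gives isomorphisms of right modules
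$$
\partial^{n+1}\cQ\cong(\partial Y\circ\cQ)\otimes\partial\cQ\cong(\partial Y\otimes X)\circ\cQ.
$$
So all $\partial^n\cQ$ are free. Now (F) follows from Lemma~1 and the exactness of $S_n$-coinvariants. \eop

{\bf Lemma 3}.
Let $\cQ$ satisfy~(F), let $A\in\cQ$ be positively filtered, and let $V$ be positively graded. Filter $A[V]$ by weight, i.e., by the sum of the degrees of the letters. Then the canonical surjection $(\gr A)[V]\to\gr(A[V])$ is bijective.

{\sc Proof}.
Lift a homogeneous basis of $\gr A$ to a basis of $A$, and fix a homogeneous basis of~$V$. Choose a set $\mathcal B$ of monomials in these letters which is a basis of $(\Ab A)[V]$. By~(F), the same monomials form a basis of $A[V]$ and a basis of $(\gr A)[V]$. Surjectivity implies that the monomials from $\mathcal B$ of weight at most $n$ span $A[V]_{\le n}$. They are linearly independent, so those of weight $n$ give a basis of the $n$th component of $\gr(A[V])$. \eop

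Let $B'$ be a copy of a space $B$, and let $f$ lie in $(\Ab B)[V]$ or in $\cQ\langle B\rangle$. The substitution $b\mapsto b+b'$ sends $f$ to $(\Ab(B\oplus B'))[V]$ or $\cQ\langle B\oplus B'\rangle$. The component of the result of degree one in $B'$ is the {\it linearization} of~$f$.

{\bf Lemma 4}.
Let $\ch\Bbbk=0$ or let $\cQ$ be nonsymmetric. If $f\ne0$ is homogeneous of degree $r\ge1$ in $B$, then its linearization is nonzero.

{\sc Proof}.
Erasing the prime gives $rf$, which settles the first case. In the second case our algebras are graded by the words in the symbols $B,B',V$. Keep the components in which no $B$ precedes $B'$, and erase the prime. The result is~$f$. \eop

\subsection{Pre- and postalgebras}

A post-$\cQ$-algebra $C$ has an operation $q^H$ for every $n$-ary operation $q$ of $\cQ$ and every nonempty $H\subseteq\{1,\ldots,n\}$. We write $q^i$ for $q^{\{i\}}$. Pre-$\cQ$-algebras are the post-$\cQ$-algebras with $q^H=0$ for $|H|>1$. On $\hat C=C\oplus C'$ define
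\begin{equation}\label{double}
q(c_1,\ldots,c_n)=\sum_H q^H(c_1,\ldots,c_n),\qquad
q(c_1^H,\ldots,c_n^H)=q^H(c_1,\ldots,c_n)',
\end{equation}
where $c_i^H=c_i'$ for $i\in H$ and $c_i^H=c_i$ otherwise. The next statement may be taken as the definition of $\post\cQ$.

{\bf Theorem 1}~\cite[\S3.2]{GK14}.
A space $C$ with operations $q^H$ is a post-$\cQ$-algebra if and only if $\hat C\in\cQ$.

For example, a postLie algebra gives the Lie algebra with
$$
[a,b]=a\tr b-b\tr a+\{a,b\},\quad [a,b']=(a\tr b)',\quad [a',b']=\{a,b\}'.
$$

We denote the subalgebra $C$ of $\hat C$ by $C_*$. We treat the pre-case and the post-case together, writing $\tilde\cQ$ for $\pre\cQ$ or $\post\cQ$. The morphism $\tilde\omega\colon\tilde\cP\to\tilde\cQ$ is defined by regarding $\hat C$ as a $\cP$-algebra via~$\omega$. We abbreviate $U_{\tilde\omega}$ to~$U$.

{\bf Definition 2}.
A {\it triple} $D=(B,N,d)$ consists of a $\cQ$-algebra $E=B\oplus N$, where $B$ is a subalgebra and $N$ is an ideal, and a linear map $d\colon B\to N$ such that $1+d\colon B\to E$ is a homomorphism. In the pre-case we also require that all operations with two arguments from $N$ vanish; then $N$ is a bimodule over $B$ and $d$ is a derivation. Morphisms of triples are homomorphisms which respect $B$, $N$ and~$d$.

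By~\eqref{double}, $\hat C$ is a triple with $dc=c'$. Conversely, if $d$ is bijective, put $b'=db$ and define $q^H$ on $B$ by the second formula in~\eqref{double}. The first formula holds because $1+d$ is a homomorphism. Thus, $\tilde\cQ$-algebras are the same as triples with bijective~$d$.

{\bf Definition 3}.
The {\it completion} of a triple $D$ is a $\tilde\cQ$-algebra $G$ with a morphism $D\to\hat G$ which is universal among the morphisms from $D$ to triples with bijective~$d$.

In the pre-case $E$ is graded, with $B$ in degree zero and $N$ in degree one. The algebras built from $E$ inherit this $N$-degree, and $\tau$ denotes the quotient by the components of $N$-degree at least two. In the post-case $\tau$ changes nothing.

\section{PBW-theorem for pre- and postalgebras}

Let $D$ be a triple with injective~$d$. Choose a decomposition $N=dB\oplus V'$ and a new copy $V$ of $V'$, of $N$-degree zero. Put
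$$
B^+=B[V],\qquad E^+=\tau(E[V]),\qquad N^+=\ker(E^+\to B^+).
$$
Define the homomorphism $1+d^+\colon B^+\to E^+$ by $b\mapsto b+db$, $v\mapsto v+v'$. We get a triple $D^+\supseteq D$ with $N\subseteq d^+B^+$. Every morphism $\varphi\colon D\to\hat G$ has a unique extension to $D^+$, given by $v\mapsto d^{-1}\varphi(v')$.

{\bf Lemma 5}.
If $\cQ$ is admissible, then $d^+$ is injective.

{\sc Proof}.
Write $d^+=\delta_0+\delta_1+\ldots$, where $\delta_j$ lowers the $V$-degree by~$j$. Thus, $1+\delta_0$ is the substitution $b\mapsto b+db$, $v\mapsto v$. Filter $B^+$ and $E^+$ by the number of letters from $B$ and $E$ respectively. We call the filtration degree of an element its order, and its leading part in $\gr$ its symbol. By~(F),
$$
\gr B^+=(\Ab B)[V],\qquad \gr E^+=\tau\big((\Ab(B\oplus dB\oplus V'))[V]\big).
$$
The latter algebra is graded by the degrees in $B$, $dB$, $V'$ and $V$ separately. We make two observations.

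1) If $g\in B^+$ has order $r\ge1$, then $\delta_0g$ has order $r$, and its symbol has degree zero in $V'$. Indeed, let $\bar g$ be the symbol of $g$. The class of $\delta_0g$ in the $r$th component of $\gr E^+$ is $\bar g(b+db)-\bar g(b)$. Its part of degree one in $dB$ is the linearization of $\bar g$, which is nonzero by Lemma~4.

2) If $g\ne0$ has order zero, i.e., $g\in\cQ\langle V\rangle$, then $\delta_0g=0$, while $\delta_1g$ has a nonzero symbol of degree one in $V'$. Indeed, the class of $\delta_1g$ in the first component of $\gr E^+$ is the linearization of $g$. It is nonzero in $\cQ\langle E\oplus V\rangle$ by Lemma~4, and the defining relations of $(\Ab E)[V]$ have degree at least two in~$E$.

Suppose that $d^+f=0$, where $f=f_n+f_{n-1}+\ldots$ is the decomposition by the $V$-degree and $f_n\ne0$. Then
$$
\delta_0f_n=0,\qquad \delta_1f_n=-\delta_0f_{n-1}.
$$
By~1), $f_n$ has order zero. By~2), $\delta_1f_n$ is nonzero and its symbol has degree one in~$V'$. But $\delta_0f_{n-1}$ either is zero or has a symbol of degree zero in $V'$, a contradiction. \eop

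A triple is {\it filtered} if $E$ is a positively filtered algebra, $E_{\le n}=B_{\le n}\oplus N_{\le n}$ and $dB_{\le n}\subseteq N_{\le n}$. In this case $\gr D$ is a triple too.

{\bf Theorem 2}.
Let $\cQ$ be admissible and let $D$ be a triple.

a) If $d$ is injective, then $D$ has a completion $G$, and $D\to\hat G$ is injective. Moreover, $G_*=B[W]$ and $\hat G=\tau(E[W])$ for some space~$W$.

b) If $D$ is filtered and $\gr d$ is injective, then $G$ has a positive filtration such that $D\to\hat G$ is filtered and $\gr G$ is the completion of $\gr D$.

{\sc Proof}.
a) By Lemma~5, we may form the chain $D\subseteq D^+\subseteq D^{++}\subseteq\ldots$. On its union $d$ is bijective, and every morphism from $D$ to a triple with bijective $d$ extends to the union uniquely. So the union is $\hat G$. The space $W$ is the sum of all the adjoined spaces~$V$.

b) Choose a graded complement to the image of $\gr d$ in $\gr N$ and lift it, degree by degree, to $V'\subseteq N$. Then $d$ is injective, $N=dB\oplus V'$, and $V$ is positively graded. Filter $D^+$ by weight. By Lemma~3,
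$$
\gr B^+=(\gr B)[V],\qquad \gr E^+=\tau((\gr E)[V]).
$$
Here $\gr$ commutes with $\tau$, since in the pre-case the filtration respects the $N$-degree. The inclusion $B^+\to E^+$, the projection $E^+\to B^+$ and $1+d^+$ are filtered homomorphisms. Comparing their associated graded maps on generators, we get $\gr(D^+)=(\gr D)^+$.

By Lemma~5 applied to $\gr D$, the map $\gr d^+$ is injective, so the step can be repeated. Hence the union $\hat G$ is filtered, and $\gr\hat G$ is the union of the chain built from $\gr D$. In particular, $\gr d$ is bijective on it, so $d^{-1}$ is a filtered map. Therefore the operations $q^H$ respect the filtration of $G$, and $\widehat{\gr G}=\gr\hat G$. \eop

Let $\omega\colon\cP\to\cQ$ be any morphism and let $C\in\tilde\cP$. Apply $U_\omega$ to the projection $\hat C\to C_*$ and to its two sections $c\mapsto c$, $c\mapsto c+c'$. We obtain a triple $D(C)$ with
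$$
B=U_\omega(C_*),\qquad E=\tau U_\omega(\hat C),
$$
filtered by length. For $G\in\tilde\cQ$, the morphisms $D(C)\to\hat G$ correspond to the morphisms $\hat C\to\hat G$ of triples over $\cP$, i.e., to the homomorphisms $C\to G$ of $\tilde\cP$-algebras. Hence {\it $U(C)$ is the completion of $D(C)$}.

{\bf Theorem 3}.
Let $\cQ$ be admissible and let $\omega\colon\cP\to\cQ$ be any morphism.

a) A post-$\cP$-algebra $C$ has the PBW property for $\post\,\omega$ if and only if $\hat C$ has it for~$\omega$.

b) Let $\ch\Bbbk=0$. A pre-$\cP$-algebra $C$ has the PBW property for $\pre\,\omega$ if and only if $\kappa_{\hat C}$ is injective on the components of degrees zero and one in~$C'$.

Whenever these conditions hold, $U(C)_*$ is the free product of $U_\omega(C_*)$ and a free $\cQ$-algebra.

{\sc Proof}.
The map $\kappa_{\hat C}$ induces a surjective morphism of triples $\theta\colon D(\Ab C)\to\gr D(C)$. In both cases we have to show that $\kappa_C$ is injective if and only if $\theta$ is.

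The map $d$ of $D(\Ab C)$ is injective. Indeed, in the post-case $df=f(c+c')-f(c)$, and the substitution $c\mapsto0$, $c'\mapsto c$ recovers~$f$. In the pre-case $df$ is the part of $f(c+c')$ linear in $C'$, and erasing the prime gives $rf$ for $f$ of degree~$r$.

Let $\theta$ be injective. By Theorem~2b, $U(C)$ has a filtration whose associated graded algebra is the completion of $D(\Ab C)$, i.e., $U(\Ab C)$. This algebra is generated by its component $C$ of degree one. So the filtration is the length filtration, and the isomorphism is~$\kappa_C$. The last claim of the theorem follows from Theorem~2a.

Let $\kappa_C$ be injective. By Theorem~2a, the composition
$$
D(\Ab C)\to\widehat{U(\Ab C)}\to\gr\widehat{U(C)}
$$
is injective. It factors through $\theta$, so $\theta$ is injective. \eop

We come to the main result.

{\bf Theorem 4}.
Let $\omega\colon\cP\to\cQ$ be a morphism of operads.

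a) If $\cQ$ is admissible and $\omega$ is PBW, then $\post\,\omega$ is PBW. If in addition $\ch\Bbbk=0$, then $\pre\,\omega$ is PBW.

b) If $\cQ$ is admissible, then so are $\pre\cQ$ and $\post\cQ$.

c) For any $\cQ$, if $\post\,\omega$ is PBW, then so is $\omega$, and if $\post\cQ$ satisfies~(F), then so does~$\cQ$. For $\ch\Bbbk=0$ the same holds with $\pre$ in place of $\post$.

{\sc Proof}.
a) This follows from Theorem~3.

b) If $\cQ$ is nonsymmetric, then the identities expressing $\hat C\in\cQ$ keep the order of variables, so $\tilde\cQ$ is nonsymmetric. Let us check~(F). Given $C\in\tilde\cQ$ and a space $Z$, consider the triple $D$ with $B=C_*$, $E=\tau(\hat C[Z'])$ and $dc=c'$. Here $N$ is the ideal generated by $C'$ and $Z'$, and both spaces have $N$-degree one. A morphism $D\to\hat G$ amounts to a homomorphism $C\to G$ and a linear map $Z'\to G'$. So the completion of $D$ is the free product $C[Z]$ in~$\tilde\cQ$.

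Filter $D$ by length. By~(F) for $\cQ$, the triple $\gr D$ is the one built in the same way from $\Ab C$, and $\gr d$ is injective. By Theorem~2b, $C[Z]$ has a filtration with the associated graded algebra $(\Ab C)[Z]$. The latter is generated by its component $C\oplus Z$ of degree one. So this is the length filtration, and~\eqref{F} is bijective.

c) Every $\cP$-algebra $A$ becomes a post-$\cP$-algebra $A^\circ$ if we put $q^H=q$ for $H=\{1,\ldots,n\}$ and $q^H=0$ otherwise; its triple is $A\times A$ with $d(a,0)=(0,a)$. In the pre-case, let $A$ be positively graded. We define $A^\circ$ by the derivation $a\mapsto(\deg a)a$ from $A$ to its regular bimodule, which is bijective in characteristic zero (for Lie algebras this is well known, see~\cite{Burde}). Both constructions commute with the change of operations along $\omega$, and they satisfy $(A^\circ)_*=A$ and $(\Ab A)^\circ=\Ab(A^\circ)$.

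The natural homomorphism $\alpha_A\colon U_\omega(A)\to U(A^\circ)_*$ is filtered. It is injective, because $U(A^\circ)\to U_\omega(A)^\circ$ is its left inverse. Since
$$
\gr\alpha_A\circ\kappa_A=\kappa_{A^\circ}\circ\alpha_{\Ab A},
$$
the map $\kappa_A$ is injective. In the pre-case we have shown this for graded $A$, in particular for free $A$, which is enough by Lemma~1. For~(F), apply the same argument to $A[V]\to A^\circ[V]_*$. In the pre-case place $V$ in degree one and use Lemma~2. \eop

{\bf Corollary 1}.
For $\ch\Bbbk=0$ and any morphism $\omega\colon\cP\to\cQ$, the following are equivalent:

1) $\omega$ is PBW and $\cQ$ satisfies~(F);

2) $\pre\,\omega$ is PBW and $\pre\cQ$ satisfies~(F);

3) $\post\,\omega$ is PBW and $\post\cQ$ satisfies~(F).

{\bf Corollary 2}.
If $\ch\Bbbk=0$, then every pair obtained from $(\Lie,\As)$ by a finite sequence of the operations $\pre$ and $\post$ is a PBW-pair. If $\ch\Bbbk\ne2$, then $(\post^n\Lie,\post^n\As)$ is a PBW-pair for every~$n$.

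By Lemma~1, the PBW isomorphisms in characteristic zero can be chosen functorially. Sequences of length one give the PBW theorems of~\cite{DT,Gub,Dots} for $(\pre\Lie,\pre\As)$ and $(\post\Lie,\post\As)$. The next cases include L-dendriform algebras~\cite{BLN} with quadri-algebras~\cite{AL}, and L-quadri-algebras with octo-algebras~\cite{LNB}. One may also start from the PBW-pair $(\Lie,\pre\Lie)$ \cite[Proposition~4.5]{DT}. This gives the PBW theorem for L-dendriform envelopes of pre-Lie algebras.

\section{Necessary conditions and counterexamples}

{\bf Theorem 5}.
Let $\ch\Bbbk=0$ and let $\omega\colon\cP\to\cQ$ not be an isomorphism. If $\pre\,\omega$ or $\post\,\omega$ is PBW, then $\cP$ satisfies~(F).

{\sc Proof}.
By Theorem~4c and Lemma~1, $\omega$ is PBW and $\cQ\cong X\circ\cP$. Since $\omega$ is not an isomorphism, there is a least $m\ge2$ with $X(m)\ne0$. Fix $x\in\cQ(m)$ with nonzero image in $X(m)$. Let $Z$ be the algebra with zero operations and a basis $z_1,\ldots,z_m$. For a positively graded $\cP$-algebra $A$, consider the substitution
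$$
\varphi_A\colon M(A)\to U(A^\circ\times Z)_*,\qquad y\mapsto x^1(z_1,\ldots,z_m),
$$
where $M(A)$ is taken in $\cP$. It raises the filtration degree by at most~$m$. The composition of $M(\Ab A)\to\gr M(A)$ with $\gr\varphi_A$ equals $\kappa_{A^\circ\times Z}\circ\varphi_{\Ab A}$. By Lemma~2, it suffices to prove that $\varphi_A$ is injective when $A$ has zero operations. We will construct a pre-$\cQ$-algebra $T$ and a homomorphism $A\times Z\to T$ of pre-$\cP$-algebras such that the resulting map $M(A)\to T$ is injective. As prealgebras are postalgebras, this covers both cases.

Our algebras will be graded by the degrees in $z_1,\ldots,z_m$, where $z_i'$ counts as~$z_i$. By the multilinear quotient we mean the quotient by all components in which one of these degrees exceeds one. The multilinear quotient of the triple $D(Z)$, taken in the pre-case, has
$$
B_0=Z\oplus X(m),\qquad N_0=Z'\oplus X(m)^{\oplus m},
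$$
where the $i$th copy of $X(m)$ contains the letter~$z_i'$. On $X(m)$ the map $d$ is the diagonal embedding. So the sum $V'$ of the first $m-1$ copies is a complement to $dB_0$. Let $V$ be a copy of $V'$ of multidegree $(1,\ldots,1)$.

Define $T$ as the multilinear quotient of $U_\omega(A\times Z)[V]$. It is also graded by the degree in $A$; write $T=T_0\oplus J$ with $J=\bigoplus_{j\ge1}T_j$. Then $T_0=B_0\oplus V$. We regard $N_0$ as a bimodule over $T$ via the projections $T\to T_0\to B_0$. Putting $dv=v'$, we extend $d$ to a bijection $T_0\to N_0$. It is a derivation, since all products in $T_0\oplus N_0$ involving $V$ or $V'$ vanish for degree reasons. Hence
$$
d\colon T\to N_0\oplus J,\qquad t_0+t_1+t_2+\ldots\mapsto(dt_0,\ t_1+2t_2+\ldots),
$$
is a bijective derivation, and $T$ becomes a pre-$\cQ$-algebra.

In the algebra $T\oplus(N_0\oplus J)$, all operations of $\cP$ of arity at least two vanish on $A+Z+dA+dZ$. So $A\times Z\to T$ is a homomorphism of pre-$\cP$-algebras. The element $x^1(z_1,\ldots,z_m)=d^{-1}x(z_1',z_2,\ldots,z_m)$ is a nonzero vector $v\in V$. Sending $Z$ to zero maps $T$ onto the quotient of $U_\omega(A)[V]$ by the components of $V$-degree at least two. Finally, $U_\omega(A)[V]=U_\omega(A[V])$ contains the $\cP$-algebra $A[V]\supseteq A[\Bbbk v]$, since $\omega$ is PBW. Thus, $y\mapsto v$ is injective on $M(A)$. \eop

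{\bf Corollary 3}.
Let $\ch\Bbbk=0$. In each of the two cases, a variety $\cP$ admits a morphism $\omega\colon\cP\to\cQ$, other than an isomorphism, for which $\tilde\omega$ is PBW if and only if $\cP$ satisfies~(F).

{\sc Proof}.
Necessity is Theorem~5. Let $\cP$ satisfy~(F), and obtain $\cQ$ by adding a binary operation subject to no identities. Then $\tilde\cQ$ is $\tilde\cP$ with $r$ such operations, $r=2$ or $3$. So $U(C)$ is the union of the $\tilde\cP$-algebras $C_0=C$, $C_{i+1}=C_i[V_i^{\oplus r}]$. Here $V_i$ is a complement to $C_{i-1}\otimes C_{i-1}$ in $C_i\otimes C_i$, $C_{-1}=0$, and the $r$ copies of $V_i$ hold the values of the new operations. Lift the complements from graded ones, as in Theorem~2b. By Theorem~4b and Lemma~3, each step commutes with $\gr$, whence $\gr U(C)=U(\Ab C)$. \eop

{\bf Example 1}.
Let $\ch\Bbbk=0$ and let $\cP$ be the variety of left Leibniz algebras. It fails~(F): if $b=[a,a]\ne0$ in $A$, then $[b,y]$ is zero in $M(A)$ but not in $M(\Ab A)$. Obtain $\cQ$ by adding a binary operation whose values are annihilated by both operations. Then $U_\omega(A)=A\oplus(A\otimes A)$, so $\omega$ is PBW. By Theorem~5, neither $\pre\,\omega$ nor $\post\,\omega$ is PBW.

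Condition~(F) for $\cQ$ is not necessary in Theorem~4a: if $\cP$ is the variety of vector spaces, then $\tilde\omega$ is PBW for every~$\cQ$. One may therefore hope that~(F) for $\cP$ is enough. It is not.

{\bf Example 2}.
Over any field, let $\cP$ be the variety of all algebras with one binary operation~$h$. It satisfies~(F): fix bases of $A$ and $V$; then the words with no subword $h(a,b)$, where $a,b$ are letters from $A$, form a basis of $A[V]$. Let $\cQ$ have binary operations $h,q$, ternary operations $x,y$, and the identity
$$
q(x(a,b,c),e)=y(h(a,b),c,e).
$$
We also require that every other substitution of $q$, $x$ or $y$ into one of the four operations gives zero. The algebra $U_\omega(A)$ is spanned by $A$, $q(A,A)$, $x(A,A,A)$ and $y(A,A,A)$. Conversely, these rules define a $\cQ$-algebra structure on $A\oplus A^{\otimes2}\oplus A^{\otimes3}\oplus A^{\otimes3}$. So this space is $U_\omega(A)$, and $\omega$ is PBW.

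In any post-$\cQ$-algebra $G$, put $z=h^1(a,b)$, $v=x^1(a,b,c)$, $w=q^1(e,f)$. In $\hat G$ we have $v'=x(a',b,c)$ and $w'=q(e',f)$, whence
$$
q(v,w')=q(v',w')=0,\qquad q(v',w)=y(z',c,w).
$$
By~\eqref{double}, $q(v,w)=y^1(z,c,w)$. Since $q(g',q(v,w))=0$, we get
\begin{equation}\label{hidden}
q^1\big(g,y^1(z,c,q^1(e,f))\big)=0.
\end{equation}

Let $C$ be the pre-$\cP$-algebra with the basis $a,b,c,e,f,g,z$ and the only nonzero product $h^1(a,b)=z$. In both cases the left-hand side of~\eqref{hidden}, computed in $U(\Ab C)$, lies in $\ker\kappa_C$. To see that it is nonzero, extend $\Ab C$ to an algebra $G$ with three more basis vectors $w,s,t$ and the only nonzero products
$$
q^1(e,f)=-q^2(e,f)=w,\quad y^1(z,c,w)=-y^2(z,c,w)=s,\quad q^1(g,s)=t.
$$
All products in $\hat G$ lie in the span of $w',s',t',t$, and every operation annihilates this span. So $\hat G\in\cQ$ and $G\in\pre\cQ$. The left-hand side of~\eqref{hidden} equals $t\ne0$ in~$G$. Thus, neither $\pre\,\omega$ nor $\post\,\omega$ is PBW.

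\section{Pre/post-associative envelopes in any characteristic}

In this section $\omega$ is the morphism $\Lie\to\As$, and Lie brackets are assumed to be alternating.

\subsection{Post-Lie case}

{\bf Theorem 6}.
Let $C$ be a postLie algebra over a commutative ring $K$, and let $C$ be projective as a $K$-module. Then $C$ has the PBW property. Moreover, $U(C)$ is a projective module, and $U(C)_*=U_\omega(C_*)[W]$ for a projective module~$W$.

{\sc Proof}.
The classical PBW theorem holds for every Lie algebra which is a projective module~\cite{Higgins}, in particular for~$\hat C$. Over a field we are done by Theorem~3a.

In general, call a graded triple split if $E$ is projective and $d$ has a graded linear left inverse. The proof of Theorem~3 shows that $\gr D(C)=D(\Ab C)$ is split. It is enough to prove Theorem~2 for filtered triples $D$ with split $\gr D$, since we may then conclude as in Theorem~3. The proof of Theorem~2 uses the field in the choice of $V'$, in Lemma~3 and in Lemma~5. The kernel of a left inverse of $\gr d$ is a graded projective complement to the image of $\gr d$, so it lifts to~$V'$. Lemma~3 follows from~\eqref{AsFree}, because a filtration with projective quotients splits. In place of Lemma~5 we have to show that if a graded triple $D$ is split, then so is~$D^+$.

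By~\eqref{AsFree}, $E[V]$ is projective. It is the direct sum of the tensor products indexed by the words in $B,dB,V',V$ in which no two symbols from $\{B,dB,V'\}$ are adjacent. Define a graded map $\rho\colon E[V]\to B[V]$ as follows. If a word has no $V'$, has exactly one $dB$, and has no $B$ before it, then $\rho$ erases~$d$. Further, $\rho(v_1'v_2\ldots v_n)=v_1v_2\ldots v_n$. On all other words $\rho$ is zero.

Give a word $f\in B[V]$ of $V$-degree $n$ the height $2n+1$ if it contains a letter from $B$, and the height $2n$ otherwise. The map $\rho$ sends words of $V$-degree $j$ to words of height at most $2j+2$. If $f$ has height $2n+1$, then $\rho\delta_0f=f$, and $\rho\delta_if$ has height at most $2n$ for $i\ge1$. If $f$ has height $2n$, then $\delta_0f=0$, $\rho\delta_1f=f$, and $\rho\delta_if$ has height at most $2n-2$ for $i\ge2$. So $\rho d^+-1$ lowers the height. Hence $\rho d^+$ is invertible, and $D^+$ is split. \eop

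\subsection{Pre-Lie case}

Let $\ch\Bbbk=p>0$. For a pre-Lie algebra $C$, put $L_ac=a\tr c$ and $a^{[p]}=L_a^{p-1}a$. Let $I$ be the ideal generated by the elements
\begin{equation}\label{restricted}
L_a^pc-a^{[p]}\tr c,\qquad a,c\in C.
\end{equation}
The algebra $C$ is called {\it restricted} if $I=0$, see~\cite{Dzh,Dokas}. The vanishing of~\eqref{restricted} in $U(C)$ is due to I.~Dokas~\cite{Dokas}; we reprove it along the way.

{\bf Theorem 7}.
The kernel of $C\to U(C)$ equals $I$, and $U(C)=U(C/I)$. The algebra $C$ has the PBW property if and only if it is restricted. In this case $U(C)_*$ is the free product of the nonunital restricted enveloping algebra of $C_*$ and a free associative algebra.

{\sc Proof}.
In the triple $D(C)$ put $z_a=a^p-a^{[p]}\in B$. Since $[a,c']=(L_ac)'$, we have
\begin{gather*}
dz_a=\sum_{i=0}^{p-1}a^ia'a^{p-1-i}-(a^{[p]})'=(\ad a)^{p-1}(a')-(a^{[p]})'=0,\\
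{[z_a,c']}=(L_a^pc-a^{[p]}\tr c)'.
\end{gather*}
In the completion $d$ is injective, so all $z_a$ vanish there. Hence $I$ maps to zero, and $U(C)=U(C/I)$. The quotient $C/I$ is restricted, and the PBW property implies the injectivity of $C\to U(C)$. So it remains to consider a restricted algebra~$C$.

Then $z_a$ commutes with $C'$. For $c\in C$, the element $[z_a,c]=(\ad a)^pc-[a^{[p]},c]$ lies in $C$, and $d[z_a,c]=[z_a,c']=0$. As $d$ is injective on $C$, the element $z_a$ is central in~$E$. Fix an ordered basis $\{e_i\}$ of $C$, and let $D$ be the quotient of $D(C)$ by the ideal generated by the $z_{e_i}$. Since $dz_{e_i}=0$, this is a triple with the same completion $U(C)$.

We now follow Jacobson's argument for restricted Lie algebras~\cite[Ch.~V]{Jac}. Consider the products $zmu$, where $z$ is a monomial in the $z_{e_i}$, $m$ is an ordered monomial in the $e_i$ with all exponents less than $p$, and $u$ is $1$ or some~$e_j'$. The leading term of $z_{e_i}$ is $e_i^p$. So by the classical PBW theorem these products form a basis of $E^{\#}$ compatible with the filtration. Our ideal is spanned by those with $z\ne1$. Therefore $\gr D$ is the quotient of $D(\Ab C)$ by the ideal generated by the $e_i^p$. This is the triple built in the same way from $\Ab C$, so its completion is $U(\Ab C)$.

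In $\gr D$ we have $df=\sum_i(\partial f/\partial e_i)e_i'$. A polynomial with no constant term, with all exponents less than $p$ and with zero partial derivatives is zero. So $\gr d$ is injective, and Theorem~2b gives the PBW property as in Theorem~3. Finally, $d$ is injective on $D$, so $a^p=a^{[p]}$ in $D$ for all $a\in C$. Hence the first member of $D$ is the nonunital restricted enveloping algebra of $C_*$, and Theorem~2a applies. \eop

{\bf Example 3}.
Let $C$ have the basis $a,b$ and the only nonzero product $a\tr b=b$. Then $I=\Bbbk b$. So $(\pre\Lie,\pre\As)$ is not a PBW-pair over any field of positive characteristic, and the assumption $\ch\Bbbk=0$ in Theorem~4a cannot be removed.

{\bf Corollary 4}.
Let $C$ have dimension $n$ over a field, and let $\chi=\chi(t)$ be the Hilbert series of $\gr U(C)$. For a postLie algebra in any characteristic,
$$
\frac{\chi}{(1+\chi)(1+2\chi)}=(1-t)^n-(1-t)^{2n}.
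$$
For a pre-Lie algebra,
$$
\frac{\chi}{(1+\chi)^2}=
\begin{cases}
nt(1-t)^n, & \ch\Bbbk=0,\\
nt(1-t)^n/(1-t^p)^n, & \ch\Bbbk=p\text{ and }C\text{ is restricted}.
\end{cases}
$$

{\sc Proof}.
By the PBW property we may assume that $C=\Ab C$, so all triples are graded. By~\eqref{AsFree}, $(1+\chi_{A[W]})^{-1}=(1+\chi_A)^{-1}-\chi_W$. By Theorem~2a, the series $(1+\chi_B)^{-1}-(1+\chi_E)^{-1}$ does not change under completion. In the post-case it equals $(1-t)^n-(1-t)^{2n}$ for $D(C)$, while the completion has $\chi_B=\chi$ and $\chi_E=2\chi$.

In the pre-case we record the $N$-degree by a variable $\varepsilon$ with $\varepsilon^2=0$. The same series then equals $\varepsilon\chi_N/(1+\chi_B)^2$. The completion has $\chi_N=\chi_B=\chi$. The initial triple has $\chi_N=nt(1+\chi_B)$, where $1+\chi_B=(1-t)^{-n}$ in characteristic zero, and $1+\chi_B=(1-t^p)^n/(1-t)^n$ for the triple $D$ from the proof of Theorem~7. \eop

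\end{document}
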